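\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}
\newcommand{\NN}{{\cal N}}
\newcommand{\CO}{{\cal O}}
\newcommand{\CM}{{\cal M}}
\newcommand{\CK}{{\cal K}}
\newcommand{\CT}{{\cal T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\title{\bf Wall crossing of non-perturbative F-terms\\ in $\NN=1$ orientifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the F-terms generated by systems of D-brane instantons in 4d $\NN=1$ orientifolds, as functions of the moduli that take them across lines of BPS stability. It has been argued that an instanton which contributes to the superpotential can never become non-BPS. We show that it can, in an explicit local geometry where a rigid $O(1)$ instanton decays at a genuine line of marginal stability. Its amplitude switches off as an error function. Holomorphy requires this, because one of the decay products generates a higher F-term which deforms the complex structure of moduli space. For any number of distinct rigid instantons whose quiver has no oriented cycles, we evaluate the zero mode integrals exactly. The higher F-terms define a flat connection, and the superpotential is covariantly constant. The same equations, with the same coefficients, follow from 4d supersymmetry, which then fixes the amplitudes for all instanton numbers. Across the BPS locus of a rigid isolated $U(1)$ instanton of weight $q$, a superpotential term having intersection number $n$ with it is multiplied by $(1+q)^n$.
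\end{abstract}

\section{Introduction}

Euclidean branes \cite{BBS,Witten} generate the superpotentials on which many string vacua rely, for instance to stabilize moduli \cite{KKLT} or to induce couplings absent in perturbation theory \cite{BCW,IU}. The instantons are often identified at one point in moduli space, while the superpotential is used at another. One therefore needs to know what happens in between, at the real codimension one loci where the spectrum of BPS instantons changes.

The accepted answer was developed in \cite{GU,CRW,GMU}. At a line of threshold stability an instanton splits into mutually BPS pieces, which recombine on the other side, and a multi-instanton process reproduces its amplitude. Garc\'{\i}a-Etxebarria, Marchesano and Uranga \cite{GMU} argued that this is the only possibility for an instanton which generates a superpotential. Such an instanton has two fermion zero modes, whereas a non-BPS object needs four goldstinos. It should thus be unable to cross a genuine line of marginal stability, beyond which it has no BPS representative. They also argued in examples that instantons generating the higher F-terms of \cite{BW} can cross such lines, with the F-term unchanged up to D-terms. These rules have been used since, see e.g.\ \cite{review,CSU,CGR}, and to our knowledge they have not been revised.\footnote{An appendix of \cite{GU} raises the possibility of exotic processes which might make the superpotential discontinuous.}

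In this paper we compute the amplitudes in question. We find that the first rule fails, and we replace both by a single exact statement. The simplest case involves an $O(1)$ instanton of weight $q_0$, with $n$ chiral intersections with a $U(1)$ instanton of weight $q$, action $t$ and Fayet-Iliopoulos (FI) parameter $\xi$. The superpotential, at first order in $q_0$ and all orders in $q$, is
\begin{equation}
W\,=\,q_0\,\exp\Big[\,n\sum_{\ell\geq 1}\frac{(-1)^{\ell-1}}{\ell}\;q^\ell\;\Phi\big(\xi\sqrt{\ell/t}\,\big)\Big]\,,\qquad
\Phi(s)=\int_{-\infty}^s\frac{du}{\sqrt{2\pi}}\,e^{-u^2/2}\,.
\label{main}
\end{equation}
It interpolates between $q_0$ on one side of the line $\xi=0$ and $q_0(1+q)^n$ on the other. For $n=1$, the term $q_0q$ is due to an ordinary rigid $O(1)$ instanton. This instanton decays at the line, and nothing takes its place.

There is no conflict with supersymmetry. The $U(1)$ instanton by itself generates a higher F-term, which changes the complex structure of moduli space in a thin layer around its BPS locus. The function (\ref{main}) is holomorphic in the corrected complex structure. More generally, the higher F-terms of a system of instantons assemble into a 1-form $A$ on the space of FI parameters, with values in vector fields on moduli space, and
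\begin{equation}
dW+A(W)=0\,,\qquad dA+\tfrac12[A,A]=0\,.
\label{flat}
\end{equation}
Continuity in each charge sector is what remains of these equations when the quadratic terms are dropped. These terms are proportional to intersection numbers, so they vanish for the vector-like intersections of \cite{GU}.

Several ingredients have precedents. With $\NN=2$ supersymmetry, the interplay between jumps in the BPS spectrum and multi-instanton effects is governed by the Kontsevich-Soibelman formula \cite{KS,GMN,APSV}. Error functions smooth out wall crossing in the quantum mechanics of BPS particles \cite{HKY,Pioline}, and Pioline and Raj \cite{PR} obtain them from a Gaussian average over FI parameters like the one we use. Wall crossing for orientifold BPS indices is studied in \cite{DEP,Young,Bu}. Equations of the form (\ref{flat}) with Gaussian walls are used in \cite{CLM,LMY}, following Fukaya, to construct scattering diagrams. Superpotentials which jump by a change of coordinates are familiar from counts of holomorphic discs \cite{Auroux}. Closest in spirit, Joyce \cite{Joyce} conjectured such behaviour for a count of associative 3-folds in $G_2$ manifolds. Our contribution is to show that this structure governs the F-terms of 4d $\NN=1$ orientifolds, and to derive it, together with the amplitudes, from the instanton zero modes and from the 4d effective action.

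We work at leading order in $g_s$ in each instanton sector. For distinct instantons our results are direct evaluations of the zero mode integrals. For repeated instantons we do not evaluate the matrix integrals directly. We determine them from 4d supersymmetry and from their vanishing deep in the non-BPS region.

Section \ref{review} collects the zero mode action and our conventions. Section \ref{decay} treats the decay of an $O(1)$ instanton and locates the gap in the goldstino argument. Section \ref{general} solves general systems of distinct instantons. In Section \ref{susy} we rederive (\ref{flat}) from the closed string sector, extend the solution to all instanton numbers, and describe the global picture. We conclude in Section \ref{conclu}. Two appendices contain the explicit geometry and a convergence proof.

\section{Review of instanton zero modes and F-terms}
\label{review}

Consider type IIA on a Calabi-Yau $X$ with O6-planes, in units $2\pi\alpha'=1$. Let $\Pi_0$ be a rigid invariant 3-cycle supporting an $O(1)$ D2-brane instanton. Let $\Pi_1,\ldots,\Pi_r$ be rigid special lagrangian cycles which meet neither the O6-planes nor any of the images $\Pi_j'$. These support $U(1)$ instantons. None of the cycles meets a spacefilling brane. We include the D2-brane tension in $\Omega$, and define
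\begin{equation}
\int_{\Pi_i}\Omega=t_i+i\xi_i\,,\qquad T_i=\int_{\Pi_i}(\re\Omega+iC_3)\,,\qquad T_0=\frac12\int_{\Pi_0}(\re\Omega+iC_3)\,.
\end{equation}
The weights are $q_j=e^{-T_j}$ times one-loop prefactors, which we treat as constants.

Each $U(1)$ instanton has zero modes $x_i$, $\theta_i$, $\ov\tau_i$ and an auxiliary field $D_i$. The $O(1)$ instanton has only $x_0$, $\theta_0$, so we set $\ov\tau_0=D_0=0$. Each transverse intersection gives a chiral multiplet $(m_a,\psi_a)$. We draw it as an arrow $i\to j$ if it has charge $+1$ under node $i$ and $-1$ under node $j$, and write $x_a=x_i-x_j$, and similarly $\theta_a$, $\ov\tau_a$, $D_a$. If there are $n_{ij}$ such arrows, the intersection number is $I_{ij}=n_{ij}-n_{ji}$. We assume that this quiver, including node $0$, has no oriented cycles. There is then no world-volume superpotential.

For one instanton on each cycle, the action is \cite{GU,CRW,GMU}
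\begin{align}
S\,=\,&\sum_i\Big(\tfrac12\,t_iD_i^2-iD_i\,\xi_i+\ov\tau_i\,\eta_i\Big)\nonumber\\
&+\sum_a\Big((|x_a|^2+iD_a)\,|m_a|^2+\ov\psi_a\,x_a\,\psi_a+\ov m_a\,\theta_a\psi_a+m_a\,\ov\psi_a\ov\tau_a\Big)\,.
\label{action}
\end{align}
Here $\eta_{i\alpha}=\ov D_\alpha\xi_i$ is the 4d modulino partner of the FI parameter. Spinor indices $\alpha=1,2$ are written without dots, and $x$ is a $2\times 2$ matrix with $\det x=|x|^2$. Eliminating $D_i$ gives the excess action $\xi_i^2/2t_i$ of a misaligned brane. It also gives $m_a$ the squared mass $|x_a|^2-\xi_i/t_i+\xi_j/t_j$, as appropriate for branes at angles \cite{BDL}. This checks the normalizations in (\ref{action}).

We take $g_s\to 0$, so $t_i\to\infty$, with $\xi_i/\sqrt{t_i}$ fixed but arbitrary. Then $D\sim t^{-1/2}$ and $x\sim t^{-1/4}$, and higher order terms in the world-volume action drop out. This limit covers the whole transition from the BPS to the non-BPS regime.

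The measure is $d\mu\; d^2\ov\tau\,dD/2\pi$ for each $U(1)$ node, with $d\mu=d^4x\,d^2\theta/\pi^2$, and $d^2m\,d^2\psi\, d^2\ov\psi/\pi$ for each arrow. Signs are fixed by
\begin{equation}
\int d^2\theta\;\theta_1\theta_2=\int d^2\ov\tau\;\ov\tau_2\ov\tau_1=1\,,\qquad \int d^2\psi\, d^2\ov\psi\;e^{-\ov\psi x\psi}=\det x\,.
\end{equation}
For $N_i$ instantons on $\Pi_i$ the modes become matrices, $\xi_i$ and $\eta_i$ couple to the traces, and the action acquires the usual commutator terms multiplied by $t_i$.

Connected instanton configurations insert $\exp\int d\mu\,\CO$ in the 4d path integral. We keep terms at most linear in $q_0$, with no derivatives other than those in $\eta$. Write $q^N=\prod q_i^{N_i}$, $\xi_N=\sum N_i\xi_i$ and $\eta_N=\sum N_i\eta_i$. Then
\begin{equation}
\CO=W+\sum_{N\neq 0}f_N(\xi)\,q^N\,\eta_{N1}\,\eta_{N2}\,,\qquad W=q_0\sum_N w_N(\xi)\,q^N\,,\qquad w_0=1\,.
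\label{operator}
\end{equation}
To see this, note that the action has an R-symmetry under which $\theta,\ov\psi,\eta$ have charge $+1$ and $\ov\tau,\psi$ have charge $-1$. It allows no $\eta$ when the $O(1)$ instanton is present, and exactly two when it is absent. In the second case both are needed to saturate the overall $\ov\tau$, which couples only to $\eta_N$.

For a single $U(1)$ instanton the integral is immediate,
\begin{equation}
\CO=q\,\rho_t(\xi)\,\eta_1\eta_2\,,\qquad \rho_t(\xi)=\int\frac{dD}{2\pi}\,e^{-tD^2/2+iD\xi}=\frac{e^{-\xi^2/2t}}{\sqrt{2\pi t}}\,.
\label{single}
\end{equation}
This is the higher F-term of \cite{BCRW,GMU}, with its dependence on $\xi$ retained.

\section{The decay of an $O(1)$ instanton}
\label{decay}

\subsection{The setup}

Take one $U(1)$ node, with $n$ arrows $1\to 0$, and drop its index. The D-term equation is
\begin{equation}
|m_1|^2+\ldots+|m_n|^2=\xi\,.
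\end{equation}
For $n=1$ and $\xi>0$ it has a unique solution up to gauge transformations. The branes recombine into the invariant cycle $\Pi_1\#\Pi_0\#\Pi_1'$, and all modes except the overall $x$, $\theta$ become massive. This is a rigid $O(1)$ instanton, which contributes $q_0q$ to the superpotential. For $\xi<0$ there is no solution, and the system is non-BPS.

Thus $\xi=0$ is a genuine line of marginal stability for an instanton with two fermion zero modes. Appendix \ref{geometry} realizes this in a local Calabi-Yau orientifold, in which the number of invariant special lagrangian spheres fibered over the base drops from two to one.

In the chiral systems of \cite{BCRW,CRW}, the $U(1)$ instanton has non-zero intersection number with the O6-plane, and tadpole cancellation forces additional charged zero modes. Here $\Pi_1$ is disjoint from the O6-plane, so no such modes are required.

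\subsection{The near BPS regime}

Let $x$, $\theta$ be the relative modes. The Gaussian integral over one chiral multiplet gives
\begin{equation}
\frac{|x|^2}{|x|^2+iD-\theta\,x^{-1}\ov\tau}\,.
\label{oneloop}
\end{equation}
We shift the contour so that $\re(iD)>0$, which makes the remaining integrals absolutely convergent. Take the $n$-th power of (\ref{oneloop}), and use $\int d^2\theta\,d^2\ov\tau\,\frac12(\theta x^{-1}\ov\tau)^2=|x|^{-2}$. With $y=|x|^2$ and $d^4x/\pi^2=y\,dy$, we obtain
\begin{equation}
w_1(\xi)=\int\frac{dD}{2\pi}\,e^{-tD^2/2+iD\xi}\int_0^\infty dy\;\frac{n(n+1)\,y^n}{(y+iD)^{n+2}}\,.
\end{equation}
The last integrand is a total derivative,
\begin{equation}
\frac{n(n+1)\,y^n}{(y+iD)^{n+2}}=\frac{n}{iD}\;\frac{\partial}{\partial y}\Big(\frac{y}{y+iD}\Big)^{n+1}\,,
\label{total}
\end{equation}
so the $y$ integral equals $n/iD=n\int_0^\infty du\,e^{-iDu}$. Therefore
\begin{equation}
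w_1(\xi)=n\int_0^\infty du\;\rho_t(u-\xi)=n\,\Phi\big(\xi/\sqrt t\,\big)\,.
\label{erf}
\end{equation}
On the BPS side this tends to $n$, the Euler characteristic of the moduli space ${\bf P}^{n-1}$. On the line it equals $n/2$. On the non-BPS side it vanishes like $e^{-\xi^2/2t}$, the cost of misalignment.

\subsection{The counting of goldstinos}

The supercharges $\ov Q_\alpha$ act on the neutral modes as
\begin{equation}
\delta x_{\alpha\beta}=\ov\epsilon_\alpha\theta_\beta\,,\qquad \delta\ov\tau_\alpha=iD\,\ov\epsilon_\alpha\,,\qquad\delta\theta=\delta D=0\,.
\label{qbar}
\end{equation}
For $\xi<0$ the saddle point has $D\neq 0$, so the $\ov\tau$ are goldstinos, as stated in \cite{GMU}. The instanton has no difficulty in providing them. On the BPS side they are paired with $\ov\psi$ by a mass $\langle m\rangle=\sqrt\xi$, which vanishes at the line.

Goldstinos make the integrand $\ov Q$-exact, since $1=\ov Q_1(\ov\tau_1/iD)$. However, $\ov Q$ also shifts the separation between the two instantons. An exact integrand is thus a total derivative in $x$, as in (\ref{total}), and it leaves a surface term at large separation. This term is due to the long range tail of (\ref{oneloop}). We identify that tail with closed string exchange in Section \ref{susy}.

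The remaining step in the argument of \cite{GMU} is that, by holomorphy, the coefficient of $q_0q$ cannot depend on $\xi$. This assumes that $T_0$ is still a holomorphic coordinate at order $q$. We will see that it is not.

\section{General systems of distinct instantons}
\label{general}

We now take any set $\Gamma$ of $U(1)$ nodes, with one instanton on each. We identify sets of nodes with vectors $N$ having entries $0$ or $1$, and extend $I_{ij}$ bilinearly.

\subsection{The amplitudes}

Suppose first that the $O(1)$ instanton is present, and use it as the origin of $x$ and $\theta$. Let $Q_i$ be the diagonal matrix of charges of the arrows under node $i\in\Gamma$, and set
\begin{equation}
u_i=\ov m\,Q_i\,m\,,\qquad h_{ij}=\ov m\,Q_iQ_j\,m\,.
\end{equation}
The $D_i$ integrals give $\prod_i\rho_{t_i}(u_i-\xi_i)$, and nothing else depends on $t_i$ or $\xi_i$. We perform the other integrals at fixed $u$. For generic $u$ the gauge group acts freely on the level set. The quotient $\CM_{\Gamma\cup 0}(u)$ is a smooth toric manifold, compact because there are no oriented cycles. Let $\delta$ be its complex dimension. There are three steps.

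First, the gradients of the $u_i$ have Gram matrix $4h$, and a gauge orbit has volume $(2\pi)^{|\Gamma|}\sqrt{\det h}$. Hence $\prod_a d^2m_a/\pi=\pi^{-\delta}\,d{\rm vol}_\CM\,\prod_i du_i$.

Second, the integrals over $\theta_i$, $\ov\tau_i$ impose $\ov mQ_i\psi=\ov\psi Q_im=0$. This makes $\psi$, $\ov\psi$ tangent to $\CM$, and produces a factor $(\det h)^2$.

Third, the $x_i$ integrals are Gaussian. They give $(\det h)^{-2}\,e^{\cal R}$, with
\begin{equation}
{\cal R}=h^{ij}\Big[(\ov\psi_1Q_i\psi_1)(\ov\psi_2Q_j\psi_2)-(\ov\psi_1Q_i\psi_2)(\ov\psi_2Q_j\psi_1)\Big]\,,
\end{equation}
where the subscripts on $\psi$ are spinor indices.

The quantity ${\cal R}$ is the curvature of $\CM$. To check this, use as coordinates the displacements $z$ of $m$ with $\ov mQ_iz=0$. Up to pluriharmonic terms, the K\"ahler potential of the quotient is
\begin{equation}
\min_V\Big[(\ov m+\ov z)\,e^{V\cdot Q}(m+z)-u\cdot V\Big]=|z|^2-\tfrac12\,h^{ij}(\ov zQ_iz)(\ov zQ_jz)+O(|z|^5)\,.
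\label{quotient}
\end{equation}
The Riemann tensor at $z=0$ is minus the fourth derivative of this expression, so ${\cal R}=R_{a\bar bc\bar d}\,\ov\psi{}_1^b\psi_1^a\,\ov\psi{}_2^d\psi_2^c$. The integral over $\psi_2,\ov\psi_2$ gives a determinant. The integral over $\psi_1,\ov\psi_1$ replaces $\psi_1^a\ov\psi{}_1^b$ by $\frac i2\, dz^a\wedge d\ov z^b$. Including $\pi^{-\delta}$, we are left with the top Chern form $\det(iR/2\pi)$, whose integral is the Euler characteristic. Thus
\begin{equation}
w_\Gamma(\xi)=\EE\big[\chi\big(\CM_{\Gamma\cup 0}(u)\big)\big]\,,\qquad \EE[\,\cdots]\equiv\int\prod_{i\in\Gamma}du_i\,\rho_{t_i}(u_i-\xi_i)\,(\cdots)\,.
\label{wgamma}
\end{equation}
Appendix \ref{convergence} shows that the integral over $m$ converges absolutely. Slicing it by $u$ is therefore legitimate, and the non-generic values of $u$ do not contribute.

Without the $O(1)$ instanton, we use any node of $\Gamma$ as the origin. Write $e^{-tD^2/2+iD\xi}=\EE[e^{iDu}]$ at each node. The overall $D$ then gives $\delta(u_\Gamma)$, with $u_\Gamma=\sum_{i\in\Gamma}u_i$, and the overall $\ov\tau$ gives $\eta_{\Gamma1}\eta_{\Gamma2}$. The integral over the relative modes is the one just performed, so
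\begin{equation}
f_\Gamma(\xi)=\EE\big[\delta(u_\Gamma)\,\chi\big(\CM_\Gamma(u)\big)\big]\,.
\label{fgamma}
\end{equation}

The Euler characteristic of a compact toric manifold is the number of vertices of its polytope. Here the polytope is the set of $p_a=|m_a|^2\geq 0$ with given $u$. At a vertex, the arrows with $p_a\neq 0$ form a spanning tree $\CT$ of the quiver. Removing an arrow $a$ cuts the tree in two, and $p_a$ is the sum of the $u_i$ over the part containing the tail of $a$, with $u_0\equiv-u_\Gamma$. Calling this linear function $p_a^\CT(u)$, we have
\begin{equation}
\chi\big(\CM(u)\big)=\sum_\CT\;\prod_{a\in\CT}\Theta\big(p^\CT_a(u)\big)\,,
\label{trees}
\end{equation}
with $\Theta$ the step function. Equations (\ref{wgamma})--(\ref{trees}) give every amplitude as a finite sum of Gaussian integrals over cones.

For example, two $U(1)$ instantons with one arrow $1\to2$ form the system of Section 3.6 of \cite{GMU}. We find
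\begin{equation}
f_{\{1,2\}}=\rho_{t_1+t_2}(\xi_1+\xi_2)\;\Phi\bigg(\frac{t_2\,\xi_1-t_1\,\xi_2}{\sqrt{t_1t_2(t_1+t_2)}}\bigg)\,.
\label{twoinst}
\end{equation}
The first factor is the amplitude (\ref{single}) of the recombined instanton. The operator has the same form on both sides of the line, as found in \cite{GMU}. Its coefficient, however, is halved on the line and disappears beyond it.

\subsection{Their variation across the lines}

Introduce the 1-forms $\alpha_N=f_N\,d\xi_N$. We now show that
\begin{align}
dw_N&=\sum_{B+C=N,\;B\neq0}(I_{B0}+I_{BC})\;\alpha_B\;w_C\,,\label{dw}\\
d\alpha_N&=\frac12\sum_{B+C=N,\;B,C\neq 0}I_{BC}\;\alpha_B\wedge\alpha_C\label{dalpha}
\end{align}
for $N=\Gamma$. The average $\EE$ is a convolution, so it commutes with $d$. It also factorizes on products whose factors involve disjoint sets of nodes. It is therefore enough to check the equations before averaging. For each tree, the arguments of the step and delta functions are independent linear coordinates, so all products below are well defined.

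For (\ref{dw}), let $d$ act on the step function of an arrow $a\in\CT$. Let $B$ be the part that $a$ separates from node $0$, and $C=\Gamma-B$. We get $\pm\,\delta(u_B)\,du_B$, with the upper sign if $a$ leaves $B$. At $u_B=0$, the other step functions are those of a spanning tree of $B$ and those of a spanning tree of $C\cup0$. Conversely, two such trees and an arrow between them determine $\CT$ and $a$. The sums over the two trees give $\alpha_B\,w_C$, and the signed sum over $a$ gives $I_{B0}+I_{BC}$.

For (\ref{dalpha}), let $B$ and $C$ contain the tail and the head of $a$. The derivative produces
\begin{equation}
\delta(u_B)\,du_B\wedge\delta(u_\Gamma)\,du_\Gamma=\delta(u_B)\,du_B\wedge\delta(u_C)\,du_C\,.
\end{equation}
Summing as before gives $\sum n_{BC}\,\alpha_B\wedge\alpha_C$ over ordered pairs, and antisymmetrizing gives (\ref{dalpha}).

To write these equations compactly, let $k_i$ be the constant holomorphic vector field which shifts $\re\Omega+iC_3$ by the Poincar\'e dual of $\Pi_i-\Pi_i'$. Then $k_i(T_j)=I_{ij}$, including $j=0$. With $k_N=\sum N_ik_i$,
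\begin{equation}
k_B(q_0q^C)=-(I_{B0}+I_{BC})\,q_0q^C\,,\qquad [\,q^Bk_B\,,\,q^Ck_C\,]=-I_{BC}\;q^{B+C}\,k_{B+C}\,.
\end{equation}
Hence (\ref{dw}) and (\ref{dalpha}) give (\ref{flat}), with
\begin{equation}
A=\sum_{N\neq0}\alpha_N\;q^N\,k_N\,.
\end{equation}

\section{Wall crossing and 4d supersymmetry}
\label{susy}

So far we have used only open strings. We now show that (\ref{dw}) and (\ref{dalpha}), for arbitrary $N$, are the conditions for (\ref{operator}) to be supersymmetric. The derivation has no adjustable constant, so it is also a check on the previous sections.

\subsection{Coupling to the closed string sector}

The K\"ahler potential for the $T$'s is $K=-2M_P^2\log H$, with $H=\int_X\re\Omega\wedge\im\Omega$ \cite{GL}. In our normalization, with $\ell_s^2=4\pi^2\alpha'=2\pi$,
\begin{equation}
H=\frac{4(2\pi)^2\,{\rm Vol}(X)}{g_s^2\ell_s^6}\,,\qquad M_P^2=\frac{2\pi\,{\rm Vol}(X)}{g_s^2\ell_s^8}\,,\qquad \frac{M_P^2}{H}=\frac1{16\pi^2}\,,
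\end{equation}
where $M_P^2$ includes the factor $\frac12$ from the orientifold quotient. The variation of $H$ is $\delta H=2\int\delta\re\Omega\wedge\im\Omega$ \cite{Hitchin}. The holomorphic derivative $k_i$ shifts $\re\Omega$ by half the dual of $\Pi_i-\Pi_i'$, and the period of $\im\Omega$ on this cycle is $2\xi_i$. Thus $k_i(H)=-2\xi_i$, and\footnote{The sign correlates the orientation of an intersection with the side on which its mode is tachyonic. It can be read off from flat branes on a factorized torus, with $\Pi_j$ along the real axes and $\Pi_i$ at angles $0<\vartheta_k<\pi$. The mode $i\to j$ is tachyonic for $\sum\vartheta_k<\pi$. Moving along the gradient of $T_j$ reduces all $\tan\vartheta_k$ by a common factor. At threshold this lowers $\sum\vartheta_k$ at a rate proportional to $\sum\sin2\vartheta_k=4\prod\sin\vartheta_k>0$. Hence it increases $\xi_i$, in agreement with (\ref{prop}).}
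\begin{equation}
k_i(\CK)=\xi_i\,,\qquad \CK\equiv4\pi^2K\,.
\label{moment}
\end{equation}
So $\xi_i$ is the moment map of the axion shift $k_i$. The scalar propagator is $K^{a\bar b}/4\pi^2|x|^2$, and therefore, up to corrections of order $\xi/t$,
\begin{equation}
\langle\,\xi_i(x,\theta)\;T_j(0,0)\,\rangle=\frac{k_i(T_j)}{|x|^2}=\frac{I_{ij}}{|x|^2}\,.
\label{prop}
\end{equation}
The volume of $X$ has dropped out, so this holds in local models too.

By (\ref{qbar}), the supercharges act on 4d superfields at $\ov\theta=0$ as $\ov D_\alpha-\nabla_\alpha$, with $\nabla_\alpha=\theta_\beta\,\partial/\partial x_{\alpha\beta}$. They annihilate $T_j(0,0)$, so in (\ref{prop}) the derivative $\ov D_\alpha$ acts as $\nabla_\alpha$. Contracting the factor $e^{iD\xi-\ov\tau\eta}$ of instanton $i$ with the factor $e^{-T_j}$ of instanton $j$ then gives
\begin{equation}
\exp\Big[-I_{ij}\,(iD-\ov\tau\nabla)\frac1{|x|^2}\Big]=\exp\Big[-I_{ij}\;\frac{iD-\theta\,x^{-1}\ov\tau}{|x|^2}\Big]\,.
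\end{equation}
At long distance this agrees with the $I_{ij}$-th power of the open string factor (\ref{oneloop}).

\subsection{The supersymmetry condition}

We have $\nabla_1\nabla_2=\frac14\,\theta_1\theta_2\,\Box$ and $\Box|x|^{-2}=-4\pi^2\delta^4(x)$. Hence $\langle\ov D_1\ov D_2\xi_i\;T_j\rangle$ is $-I_{ij}$ times the delta function of the measure $d\mu$. In the presence of $\exp\int d\mu\,\CO$, this gives the equation of motion
\begin{equation}
\ov D_1\,\eta_{i2}=-\ov D_2\,\eta_{i1}=-k_i(\CO)\,.
\label{eom}
\end{equation}
It states that the axion current is not conserved when instantons break the shift symmetry. Here $k_i$ acts on the weights $q_j$. Contractions with the other $\xi$'s in $\CO$ are suppressed by $t^{-1/2}$, since $\CO$ varies on the scale $\xi\sim\sqrt t$. Closed string loops are suppressed by powers of $g_s$.

The operator $\int d\mu\,\CO$ is supersymmetric if $\ov D_\alpha\CO$ vanishes upon using (\ref{eom}). Write $\CO=W+\omega^{ij}\eta_{i1}\eta_{j2}$, with $\omega^{ij}=\sum_N f_N\,q^NN_iN_j$. Then
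\begin{equation}
\ov D_1\CO=\eta_{i1}\Big(\frac{\partial}{\partial\xi_i}+\omega^{ij}k_j\Big)\CO\,,
\end{equation}
and $\ov D_2$ gives the same condition by Lorentz invariance. Replacing the anticommuting variables $\eta_{i1}$ by $d\xi_i$, the condition becomes
\begin{equation}
(d+A)\Big(W+\sum_N\alpha_N\,q^N\eta_{N2}\Big)=0\,.
\label{ward}
\end{equation}
The terms without $\eta_2$ are (\ref{dw}). In the other terms, the pairs $(B,C)$ and $(C,B)$ combine into $-I_{BC}\,\alpha_B\wedge\alpha_C\,\eta_{B+C,2}$, and we get (\ref{dalpha}).

In the example of Section \ref{decay}, this gives $w_1'=n\,\rho_t(\xi)$, in agreement with (\ref{erf}). Given the terms $q_0$ and (\ref{single}), a constant coefficient of $q_0q$ would therefore violate supersymmetry. The mechanism is related to the way a mass term \cite{BW} or a flux superpotential \cite{Uranga} turns a higher F-term into a superpotential.

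\subsection{Multiply wrapped instantons}

Equations (\ref{dw}) and (\ref{dalpha}) determine the non-abelian amplitudes once we supply a boundary condition. We use the usual semiclassical one. If all arrows at node $i$ are outgoing, the trace of its D-term equation has no solution for $\xi_i<0$. The bosonic action is then at least $N_i\xi_i^2/2t_i$, and we take the amplitude to vanish as $\xi_i\to-\infty$. The same applies for incoming arrows and $\xi_i\to+\infty$, and in any other limit where the minimum of the action diverges.

\subsubsection*{One $U(1)$ node}

Consider $\ell$ instantons on $\Pi_1$ alone. Their center of mass decouples from the $SU(\ell)$ modes. The integral over the latter converges \cite{AW}. It is independent of $t$, because the rescaling $x\to\lambda x$, $D\to\lambda^2D$, $(\theta,\ov\tau)\to\lambda^{3/2}(\theta,\ov\tau)$ preserves the measure and multiplies the action by $\lambda^4$. Hence
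\begin{equation}
f_\ell=c_\ell\,\rho_{\ell t}(\ell\xi)\,,\qquad A=dG\;k\,,\qquad G(\xi,q)=\sum_{\ell\geq1}\ell\,c_\ell\,q^\ell\,\Phi\big(\xi\sqrt{\ell/t}\,\big)\,,
\label{onenode}
\end{equation}
for some universal numbers $c_\ell$. Now add the $O(1)$ instanton with $n$ arrows $1\to0$. Equation (\ref{dw}) reads $dW=n\,W\,dG$, and the boundary condition at $\xi\to-\infty$ gives $W=q_0\,e^{nG}$.

To find $c_\ell$, take $n=1$ and $\xi\to+\infty$. For $N\geq2$ instantons the D-term equation $mm^\dagger=\xi\,{\bf 1}_N$ has no solution, since the left hand side has rank at most one. Together with (\ref{erf}), this gives $e^{G(\infty,q)}=1+q$, so
\begin{equation}
c_\ell=\frac{(-1)^{\ell-1}}{\ell^2}\,.
\end{equation}
This establishes (\ref{main}).

There are two checks. Up to the convention for the sign of $q$, $c_\ell$ is the known multi-cover factor \cite{OV,MNS}; a similar indirect determination of a matrix integral appears in \cite{GG}. Also, for general $n$ we get $w_N\to\binom nN$ as $\xi\to+\infty$. This is the Euler characteristic of the Grassmannian of solutions of the D-term equations, which we did not use as input.

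\subsubsection*{General quivers}

Let $\lambda$ be a list $(i_1,\ell_1),\ldots,(i_p,\ell_p)$ of $U(1)$ nodes and positive integers. Associate to it an auxiliary system of $p$ distinct instantons. Node $b$ has action $\ell_bt_{i_b}$ and FI parameter $\ell_b\xi_{i_b}$. There are $\ell_b\ell_c\,n_{i_bi_c}$ arrows from $b$ to $c$, where node $0$ is kept with $\ell=1$. Let $w^\lambda$ and $f^\lambda$ be the amplitudes (\ref{wgamma}) and (\ref{fgamma}) of this system. We claim that, for all $N\neq 0$,
\begin{equation}
\big(w_N\,,\,f_N\big)\;=\;\sum_{p\geq1}\frac1{p!}\;\sum_{\lambda}\;\prod_{b=1}^p\frac{(-1)^{\ell_b-1}}{\ell_b^2}\;\big(w^\lambda\,,\,f^\lambda\big)\,,
\label{allorders}
\end{equation}
where the sum runs over lists with $\sum_{b:\,i_b=i}\ell_b=N_i$ for every $i$.

The right hand side solves (\ref{dw}) and (\ref{dalpha}). Indeed, each auxiliary system satisfies them by Section \ref{general}. The $\binom p{p'}$ ways of splitting a list then turn $1/p!$ into the product of the factors for the two sublists. The right hand side also reduces to (\ref{onenode}) on a single node. It obeys the boundary conditions, since (\ref{trees}) vanishes when the D-term equations have no solution.

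It remains to show that the solution is unique, which we do by induction on $\sum N_i$. The right hand sides of (\ref{dw}) and (\ref{dalpha}) involve lower orders, except for $\alpha_N$ in (\ref{dw}), so we treat $f_N$ first. Suppose $N$ involves at least two nodes. The difference $\Delta f_N\,d\xi_N$ of two solutions is closed, so $\Delta f_N$ is constant on each hyperplane of fixed $\xi_N$. A quiver without oriented cycles has a node with no incoming arrows. Sending its FI parameter to $-\infty$ within the hyperplane gives $\Delta f_N=0$. It follows that $\Delta w_N$ is constant. The quiver including node $0$ has some node other than $0$ with no incoming or with no outgoing arrows. The corresponding limit gives $\Delta w_N=0$.

As a check, go far from all the lines, where $w^\lambda$ tends to the Euler characteristic of an abelian moduli space. For generic FI parameters, the sum (\ref{allorders}) of these numbers equals the Euler characteristic of the non-abelian moduli space. This is the formula of Manschot, Pioline and Sen \cite{MPS}, proved for general quivers in \cite{RSW}. Thus $w_N$ tends to the expected contribution of the BPS bound states in every chamber.

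\subsection{The global picture}

A higher F-term with two modulini describes a deformation of the complex structure of moduli space \cite{BW}. Here the deformed Dolbeault operator is $\ov\partial+A$, with $d\xi$ replaced by $\ov\partial\xi$. The second equation in (\ref{flat}) says that this complex structure is integrable. The first says that $W$ is holomorphic with respect to it.

We can make this explicit near the BPS locus of one $U(1)$ instanton, where $\CO=G'\,\eta_1\eta_2+q_0\,e^{nG}$. By (\ref{moment}) and (\ref{eom}), the kinetic term in our conventions is $\int d\mu\,\ov D_1\ov D_2\CK$. Define
\begin{equation}
F_-=\int_{-\infty}^\xi G\,d\xi'\,,\qquad F_+=F_--\xi\log(1+q)\,.
\end{equation}
The function $F_\pm$ decays as $\xi\to\pm\infty$. Omitting anti-instanton terms, consider the two manifestly supersymmetric theories
\begin{equation}
\big(\,\CK(T^-)+F_-\,,\;\;W=q_0^-\,\big)\,,\qquad\quad \big(\,\CK(T^+)+F_+\,,\;\;W=q_0^+\,(1+q)^n\,\big)\,.
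\label{charts}
\end{equation}
In each of them, substitute $T^\pm=T-F_\pm'\,k$ for the chiral fields at $\ov\theta=0$. This leaves $q$ unchanged, and turns both superpotentials into $q_0\,e^{nG}$. The kinetic term changes by $-F'_\pm\,\ov D_1\ov D_2\xi$, up to terms of relative order $t^{-1/2}$. This cancels the second term of
\begin{equation}
\ov D_1\ov D_2F_\pm=G'\,\eta_1\eta_2+F'_\pm\,\ov D_1\ov D_2\xi\,.
\end{equation}
Both theories therefore reproduce $\CO$. They are one theory written in two holomorphic charts, related by
\begin{equation}
T_j^+=T_j^-+I_{1j}\,\log(1+q)\,.
\label{gluing}
\end{equation}

Each chart agrees with the geometric variables $T_j$ on its own side. On the non-BPS side, the whole effect of the $U(1)$ instanton is the small D-term $F_-$, as goldstino counting requires. This term cannot be small on both sides, because its slope changes by $\log(1+q)$. We thus get a quantitative form of the obstruction which \cite{GMU} located on the BPS locus. It is measured by the integral $\int f_N\,d\xi_N$ across that locus, and its effect is the gluing (\ref{gluing}).

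The solution of $dW+dG\,k(W)=0$ does not depend on the origin of $W$. So, away from the other lines, the superpotentials on the two sides are related by
\begin{equation}
W_+(q_j)=W_-\big(q_j\,(1+q_1)^{I_{1j}}\big)\,.
\label{wcf}
\end{equation}
A given term crosses the line unchanged precisely when its intersection number with $\Pi_1$ vanishes. Where several BPS loci meet, flatness of $A$ makes the gluings compose to the identity. This is a relation of Kontsevich-Soibelman type \cite{KS}. It accounts for the jump of $\int f_N\,d\xi_N$ from $1$ to $0$ in (\ref{twoinst}), which is compensated by the commutator of the two constituent gluings.

\section{Conclusions}
\label{conclu}

We have shown that instantons which generate a superpotential can decay at genuine lines of marginal stability, and that their contribution then disappears. The superpotential is still a holomorphic function on moduli space, but its expansion in instantons depends on the chamber, because the holomorphic coordinates do. The amplitudes (\ref{wgamma}), (\ref{fgamma}) and (\ref{allorders}) describe the full transition, for superpotentials and higher F-terms together.

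In applications, a superpotential written in geometric variables must be transformed by (\ref{wcf}) whenever the BPS locus of a rigid isolated $U(1)$ instanton is crossed. This is so even though that instanton generates no superpotential by itself. In particular, the absence of a BPS representative somewhere in moduli space does not imply that a charge never contributes.

Our analysis has definite limits. We assumed rigid cycles, no oriented cycles in the quiver, and no intersections of the $U(1)$ instantons with images, O6-planes or spacefilling branes. We worked to first order in the $O(1)$ instanton, and our explicit geometry is non-compact. It would be useful to relax these assumptions, and to verify (\ref{allorders}) by a direct evaluation of the matrix integrals. We expect the general case to involve the orientifold Donaldson-Thomas invariants of \cite{Young,Bu}. We also expect the M-theory lift of (\ref{gluing}) to give examples of the reparametrizations conjectured in \cite{Joyce}.

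\appendix

\section{An explicit geometry}
\label{geometry}

Consider the local Calabi-Yau
\begin{equation}
y_1^2+y_2^2+y_3^2=P(z)\equiv(z^2-1)(z-b)(z+\ov b)\,,\qquad \Omega\propto\frac{dz\,dy_1\,dy_2}{y_3}\,,
\end{equation}
with $b=1+\epsilon$ and $\epsilon$ small and non-zero. Over a path between two zeros of $P$, the points $y=\sqrt P\,\hat y$, with $\hat y$ a real unit vector, form a 3-sphere. It is lagrangian for any $SO(3)$-invariant K\"ahler form, and $\Omega$ restricts to $\sqrt P\,dz$ times the area form of $\hat y$. The sphere is thus special lagrangian when $\sqrt P\,dz$ has constant phase along the path \cite{SV}. Such spheres are rigid, and two of them with a common endpoint meet at one point.

Since $P(-\ov z)=\ov{P(z)}$, we can orientifold by
\begin{equation}
(z,y_1,y_2,y_3)\to(-\ov z,\ov y_1,\ov y_2,-\ov y_3)\,,
\end{equation}
which sends $\Omega$ to $\ov\Omega$. On the imaginary axis $P>0$, and the O6-plane is the family of one-sheeted hyperboloids over this axis. It is connected, and calibrated by $\re\Omega$. Call a path horizontal if $\sqrt P\,dz$ is real along it. A horizontal path from a zero to the imaginary axis continues by reflection to the image zero. It then defines an invariant BPS sphere, which meets the O6-plane along a circle. As in \cite{GU}, we choose the O6-plane charge so that these spheres carry $O(1)$ instantons. The O6-plane has zero intersection number with all compact 3-cycles, so no D6-branes are needed.

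Let us count the invariant spheres. For $\epsilon=0$ we have $\sqrt P=1-z^2$, and four horizontal rays leave $z=1$. One runs along the real axis to $z=0$. The others go to infinity in the right half plane, along the real axis and along the hyperbola $(\re z)^2=1+\frac13(\im z)^2$. For small $\epsilon$, the invariant spheres thus correspond to the horizontal rays from $z=1$ or $z=b$ which leave their neighbourhood towards the left.

In that neighbourhood $P\simeq4(\zeta^2-\epsilon^2/4)$, with $\zeta=z-(1+b)/2$. The sphere $\Pi_1$ between the two zeros has period proportional to $i\epsilon^2$, so it is BPS at $\arg\epsilon=\pi/4+O(|\epsilon|)$. When this period is not real, each zero emits three horizontal rays, asymptotic to three different half-axes of the $\zeta$ plane. Their pattern changes only when the period becomes real, so it can be read off at one point on each side.

For real $\epsilon>0$, the imaginary $\zeta$ axis is horizontal and separates the two zeros. Only $z=1$ sends a ray to the left. There is a single invariant sphere $\Pi_0$, between $-1$ and $1$.

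For imaginary $\epsilon$, the real $\zeta$ axis is horizontal and separates the two zeros. Each of them then sends a ray to the left. Besides $\Pi_0$ there is a second invariant sphere, between $-\ov b$ and $b$.

As $\arg\epsilon$ decreases to the critical value, the path of the second sphere hits $z=\pm1$, and the sphere breaks into $\Pi_1'\cup\Pi_0\cup\Pi_1$. The cycle $\Pi_1$ lies over the right half plane, so it meets neither its image nor the O6-plane, and it meets $\Pi_0$ once. This is the system of Section \ref{decay} with $n=1$.

\section{Convergence of the zero mode integral}
\label{convergence}

After the integrals over the fermions, $D$ and $x$, the integrand of Section \ref{general} depends only on $p_a=|m_a|^2$. It is the Gaussian $\prod\rho_{t_i}(u_i-\xi_i)$ times the density ${\cal E}(p)$ of the top Chern form. We show that it is absolutely integrable. Below, $c$ denotes constants independent of $p$.

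Take $m_a=\sqrt{p_a}$, let $Q^a$ be the charge vector of arrow $a$, and set $g_{ab}=Q^a\cdot h^{-1}Q^b$. The matrix $h$ is the Laplacian of an electrical network with conductances $p_a$, and $g_{aa}$ is the effective resistance between the ends of $a$. Hence $p_ag_{aa}\leq1$, and the maximum principle gives $|g_{ab}|\leq\min(g_{aa},g_{bb})$. The projection $e_a$ of the $a$-th basis vector onto the tangent space of $\CM$ therefore satisfies
\begin{equation}
(e_a)_b=\delta_{ab}-\sqrt{p_ap_b}\;g_{ab}\,,\qquad |(e_a)_b|\leq\min\Big(1,\sqrt{g_{aa}/g_{bb}}\Big)\leq(g_{aa}/g_{bb})^{1/4}\,.
\end{equation}
In the norm defined by $h^{-1}$, the vector $\ov e_aQ_ie_b$ then has length at most $c\,(g_{aa}g_{bb})^{1/4}$. By (\ref{quotient}), the curvature evaluated on four such vectors is bounded by $c$ times one factor $g_{aa}^{1/4}$ for each argument $e_a$.

Divide the integration region into finitely many sectors, according to the spanning tree $\CT$ which maximizes $\prod_{a\in\CT}p_a$. Use the $e_a$ with $a\notin\CT$ as a basis. Their Gram determinant is a minor of the tangent projector, and equals the complementary minor of the normal projector, namely $\prod_{a\in\CT}p_a/\det h$. By the matrix-tree theorem, $\det h$ is the sum of these products over all spanning trees, so the Gram determinant is bounded below in the sector. Each basis vector appears four times in each term of ${\cal E}$. Hence
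\begin{equation}
|{\cal E}|\leq c\prod_{a\notin\CT}g_{aa}\,.
\end{equation}
Let $\hat p_a$ be the smallest conductance on the path in $\CT$ between the ends of $a$. The effective resistance is at most the resistance of this path, so $g_{aa}\leq|\Gamma|/\hat p_a$. Maximality of $\CT$ implies $p_a\leq\hat p_a$. The integral of $|{\cal E}|$ over the $p_a$ with $a\notin\CT$ is thus bounded by a constant.

Finally, since there are no oriented cycles, there is a vector $v$ with $v\cdot Q^a\geq1$ for all arrows. Then $v\cdot u\geq\sum_ap_a$, so the Gaussian is at most $c\exp(-\sum_{a\in\CT}p_a)$. The remaining integrals therefore converge.

\end{document}
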